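\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,booktabs,enumitem,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\pP}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\nz}{\mathsf{nz}}
\newcommand{\supp}{\operatorname{supp}}

\title{Unboundedness for machines with reversal-bounded counters
via Dickson's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Unboundedness via Dickson's lemma}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Baumann, D'Alessandro, Ganardi, Ibarra, McQuillan, Sch\"utze, and Zetzsche
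proved that every one-dimensional unboundedness predicate for finite or
pushdown automata with reversal-bounded counters reduces in $\NP$ to the same
predicate for automata without the counters. We give a short and elementary
proof. It replaces their well-quasi-ordering of derivation trees by Dickson's
lemma for one system of linear equations, and it needs neither pumps nor
Presburger arithmetic. The reduction does not depend on the predicate: For an
input language $L$, the union $K$ of its outputs consists of factors of words
in $L$, and $L\subseteq K^c$ for some $c$.

We also obtain short proofs of their other two theorems, the logspace
translation into $\Z$-counters and the dichotomy between polynomial and
exponential growth.
\end{abstract}

\section{Introduction}

Many questions about a formal language ask whether it is large in some sense.
Is it infinite? Does every word occur as a factor? Does it fail to be
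\emph{bounded}, that is, included in $w_1^*\cdots w_n^*$ for suitable words
$w_1,\ldots,w_n$~\cite{GS64}? These three properties depend only on the factors
of the language, and none of them can be created by a finite union or product.
Czerwi\'nski, Hofman, and Zetzsche~\cite{CHZ18} named such properties
\emph{unboundedness predicates}. They showed that whenever such a predicate is
decidable for regular languages, it is decidable for vector addition systems.

\subsubsection{Unboundedness for (P)RBCA.}
A \emph{reversal-bounded counter automaton} (RBCA) has counters with zero-tests,
each of which may change direction only a given number of times~\cite{Iba78}.
Adding a stack gives a PRBCA. Baumann et al.~\cite{BDG23} proved that each
one-dimensional unboundedness predicate reduces in $\NP$ from RBCA to finite
automata (NFA), and from PRBCA to pushdown automata (PDA). Among other things,
this settled the complexity of boundedness for both models.

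Their proof first replaces the counters by $\Z$-counters, passing through two
intermediate machine models. It then studies the pumps of the resulting grammar
whose counter effects can be canceled by other pumps. To show that these pumps
account for the whole language, it invokes a well-quasi-ordering of derivation
trees from~\cite{LPSS19}, a relative of Kruskal's tree theorem. Anand, Schmitz,
Sch\"utze, and Zetzsche~\cite{ASSZ24} later gave a simple and very general
argument for the decidability of boundedness. It also rests on
well-quasi-ordered runs, and it does not cover all unboundedness
predicates~\cite[Section~4.5]{ASSZ24}. We know of no proof of the $\NP$
reduction other than the original one.

\subsubsection{Contribution I:}
We prove the reduction by counting productions. The vector that counts the
productions in a derivation solves a system of linear equations, and it lies
above one of finitely many minimal solutions. Call a production
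\emph{repeatable} if the two vectors differ there. The proof consists of two
observations:
\begin{enumerate}[leftmargin=*,label=O\arabic*:]
\item Every tree of repeatable productions, whatever its shape, is part of a
  derivation with counter effect zero.
\item The other productions occur a bounded number of times. Removing them
  breaks the derivation into a bounded number of such trees.
\end{enumerate}
Since (O1) applies to arbitrary trees, (O2) does not have to find pumps in the
derivation. This is why no ordering on trees is needed.

\subsubsection{Contribution II:}
We replace reversal-bounded counters by $\Z$-counters in a single step. The new
machine tallies the counter operations in each of polynomially many segments of
a run, and afterwards checks the tallies one counter at a time.
Table~\ref{tab} compares the two proofs.

\subsubsection{Ideas from earlier work.}
Enclosing a language between a set of its factors and a union of products is the
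strategy of~\cite{CHZ18,BDG23}. Repeatable productions take the role of the
cancelable productions in~\cite{BDG23}. From there we also take the ideas of
subtracting a tree from a large vector of effect zero, and of recording tests in
$\Z$-counters that are emptied at the end. Separating bounded from unbounded
variables of a linear system is familiar from Kosaraju's reachability
algorithm~\cite{Kos82}; see~\cite{RKZ25} for a related guess of unbounded
coordinates. Cutting runs into segments in which every counter keeps its
direction and its zero status is standard, see Hague and Lin~\cite{HL11}.
Finally, Lemma~\ref{euler} is a form of Esparza's Euler theorem for
grammars~\cite[Theorem~3.1]{Esp97}, which has further proofs
in~\cite{Kop15,Kuf22}. We include a short proof. Like that of
Kufleitner~\cite{Kuf22}, it plugs trees together and uses the distance from the
start symbol.

\section{Main Results: Conversion, Unboundedness, and Growth}

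\begin{table}[t]
\centering\small
\begin{tabular}{p{0.22\textwidth}@{\quad}p{0.38\textwidth}@{\quad}p{0.29\textwidth}}
\toprule
Step & Baumann et al.~\cite{BDG23} & This paper\\
\midrule
$\Z$-counters & three successive constructions & one construction\\
Finite languages & separate case analysis & no separate case\\
Checks in $\NP$ & Presburger formulas for Parikh images~\cite{VSS05}
  & one integer program\\
Finding factors & Euler lemma, inserting pumps & Euler lemma\\
Decomposition & tree well-quasi-ordering, recursive overapproximation
  & Dickson's lemma, cutting the tree\\
Growth & normal form for $\Z$-grammars & no normal form\\
\bottomrule
\end{tabular}
\medskip
\caption{Ingredients of the two proofs.}\label{tab}
\end{table}

\subsubsection{Machines with counters.}
A \emph{PRBCA} consists of a finite state set $Q$, an initial state $q_0$, a set
of final states, a stack, $k$ counters over $\N$, finitely many transitions, and
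a bound $r\in\N$ written in unary. A transition changes the state, reads a word
over the input alphabet $\Sigma$, and performs at most one operation. The
operations are pushing or popping a stack symbol and, for each counter,
$\inc$ (add~$1$), $\dec$ (subtract~$1$, impossible at~$0$), $\zero$ (possible
only at~$0$), and $\nz$ (possible only at positive values). A step
\emph{reverses} a counter if it changes that counter in the direction opposite
to its previous change. A run is \emph{accepting} if it leads from $q_0$ to a
final state, begins and ends with empty stack and zero counters, and reverses
each counter at most $r$ times. An \emph{RBCA} is a PRBCA without stack
operations.

In a \emph{$\Z$-PVASS}, the counters range over $\Z$, and there are no tests and
no reversal bound. Each transition reads a word and either performs a stack
operation or adds a vector, its \emph{effect}, to the counters. Accepting runs
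again begin and end with empty stack and zero counters. Without stack
operations, we speak of a \emph{$\Z$-VASS}.

A \emph{$\Z$-grammar} is a context-free grammar $G=(N,\Sigma,S,P)$ whose
productions $(A\to\alpha,\bv)$ carry an effect $\bv\in\Z^d$. Its language $L(G)$
consists of the terminal words that have a derivation from $S$ whose effects sum
to $\bzero$. It is \emph{right-linear} if all right-hand sides lie in
$\Sigma^*\cup\Sigma^*N$.

\subsubsection{Conversion.}
All three theorems in this section are due to Baumann et al.~\cite{BDG23}. The
first one prepares the reduction.

\begin{theorem}\label{conversion}
Given an RBCA, one can compute in logarithmic space a $\Z$-VASS, and a
right-linear $\Z$-grammar, for the same language. Given a PRBCA, one can compute
in logarithmic space a $\Z$-grammar for the same language.
\end{theorem}

\subsubsection{Unboundedness predicates.}
Let $F(L)$ denote the set of factors (infixes) of words in $L$. A property $\pP$
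of languages over $\Sigma$ is a \emph{one-dimensional unboundedness predicate}
if, for all $K,L\subseteq\Sigma^*$:
\begin{enumerate}[leftmargin=*,label=(U\arabic*)]
\item $\pP(K)$ and $K\subseteq L$ imply $\pP(L)$;
\item $\pP(K\cup L)$ implies $\pP(K)$ or $\pP(L)$;
\item $\pP(KL)$ implies $\pP(K)$ or $\pP(L)$;
\item $\pP(L)$ and $\pP(F(L))$ are equivalent.
\end{enumerate}
For a class $\mathcal C$ of machines, the problem $\pP(\mathcal C)$ asks whether
the language of a given machine in $\mathcal C$ satisfies $\pP$. An
\emph{$\NP$ reduction} is a non-deterministic polynomial-time algorithm whose
input is a positive instance exactly when at least one of its possible outputs
is. The main theorem reads as follows.

\begin{theorem}\label{main}
For every one-dimensional unboundedness predicate $\pP$, there are $\NP$
reductions from $\pP(\mathsf{PRBCA})$ to $\pP(\mathsf{PDA})$ and from
$\pP(\mathsf{RBCA})$ to $\pP(\mathsf{NFA})$.
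\end{theorem}

As explained in~\cite{BDG23}, this places boundedness and finiteness of (P)RBCA
in $\mathsf{coNP}$, and factor universality of RBCA in $\mathsf{PSPACE}$.

\subsubsection{Growth.}
Let $g_L(n)$ be the number of words in $L$ of length at most $n$. The growth of
$L$ is \emph{polynomial} if $g_L$ is bounded by a polynomial. It is
\emph{exponential} if for some $\lambda>1$, we have $g_L(n)\ge\lambda^n$ for
infinitely many $n$.

\begin{theorem}\label{growth}
A PRBCA language has polynomial growth if it is bounded, and exponential growth
otherwise.
\end{theorem}

\subsubsection{External results.}
Besides the textbook conversions between automata and grammars~\cite{HU79}, we
use the following facts. The third is needed only for Theorem~\ref{growth}.
\begin{enumerate}[leftmargin=*,label=(F\arabic*)]
\item Every subset of $\N^n$ has finitely many minimal elements in the
  componentwise order (Dickson's lemma~\cite{Dic13}).
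\item Solvability over $\N$ of a system of linear equations and inequalities
  with integer coefficients is in $\NP$~\cite{Pap81}.
\item A context-free language that is not bounded has exponential growth
  (see~\cite{GKRS10} and the references there).
\end{enumerate}

\section{Replacing reversal-bounded counters by $\Z$-counters}

\subsubsection{Plans.}
To prove Theorem~\ref{conversion}, fix a PRBCA $\cA$ with $k$ counters and
reversal bound $r$, and let $s=2k(2r+1)+1$. A \emph{candidate} is a sequence of
transitions that forms an accepting run when the counters are ignored. We shall
cut candidates into $s$ segments and describe each counter by its value and its
number of reversals at the end of each segment.

A \emph{plan} consists of values $v_0,\ldots,v_s\in\N$ with $v_0=v_s=0$ and
integers $0=\rho_0\le\rho_1\le\cdots\le\rho_s\le r$. In segment $j\in[1,s]$, it
\emph{permits}
\[
\begin{array}{ll@{\qquad}ll}
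\inc & \text{ if $\rho_j$ is even,} & \zero & \text{ if $v_{j-1}=v_j=0$,}\\
\dec & \text{ if $\rho_j$ is odd,}  & \nz   & \text{ if $v_{j-1}>0$ and $v_j>0$.}
\end{array}
\]
A counter \emph{follows} the plan if in each segment $j$, all operations on it
are permitted, and its number of increments minus its number of decrements is
$v_j-v_{j-1}$.

\begin{lemma}\label{plans}
A candidate is an accepting run if and only if it can be cut into $s$ possibly
empty segments so that every counter follows some plan.
\end{lemma}
\begin{proof}
Suppose a counter follows a plan. In segment $j$, it moves monotonically from
$v_{j-1}$ to $v_j$. Hence it stays non-negative, passes all its tests, and ends
at~$0$. Two changes in opposite directions lie in segments with different
$\rho_j$. Since the $\rho_j$ are non-decreasing and lie in $[0,r]$, there are at
most $r$ reversals.

Conversely, call a step of an accepting run \emph{critical} if it reverses a
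counter, or moves a counter from $0$ to $1$ or from $1$ to $0$. A counter has at
most $r+1$ monotone phases, each with at most one such move. So there are at
most $k(2r+1)$ critical steps. Cut before and after each of them, and append
empty segments to obtain $s$ segments. For a given counter, let $v_j$ be its
value and $\rho_j$ its number of reversals at the end of segment $j$. Its first
change is an increment, so its number of reversals is even just after an
increment and odd just after a decrement. This number stays the same for the
rest of the segment. Moreover, a test lies in a segment without critical steps,
where the counter is zero throughout or positive throughout. Thus all operations
are permitted, and the counter follows this plan.
\qed\end{proof}

\subsubsection{The construction.}
We build a $\Z$-PVASS $\cV$ with counters $\mathsf b_{i,j}$ and
$\mathsf n_{i,j,o}$ for $i\in[1,k]$, $j\in[1,s]$, and
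$o\in\{\inc,\dec,\zero,\nz\}$. It works in two stages.

In the first stage, $\cV$ executes a candidate of $\cA$. Its state also holds a
segment number $j$, which it advances non-deterministically from $1$ to $s$. In
place of an operation $o$ on counter $i$, it increments $\mathsf n_{i,j,o}$. If
$o$ is $\inc$ or $\dec$, it also adds $1$ or $-1$, respectively, to
$\mathsf b_{i,j}$.

In the second stage, $\cV$ touches neither input nor stack. For $i=1,\ldots,k$
in turn, it guesses a plan for counter $i$. It starts with $\rho_0=v_0=0$ and
does the following for $j=1,\ldots,s$:
\begin{enumerate}
\item Guess $\rho_j\in[\rho_{j-1},r]$.
\item If $j<s$, repeat some number $v_j\ge0$ of times: subtract $1$ from
  $\mathsf b_{i,j}$ and add $1$ to $\mathsf b_{i,j+1}$. If $j=s$, let $v_j=0$.
\item For each $o$ permitted in segment $j$, decrement $\mathsf n_{i,j,o}$ any
  number of times.
\end{enumerate}
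Afterwards, it enters its only final state $f$. In this stage, the state only
needs to store $i$, $j$, $\rho_j$, the current instruction, and whether
$v_{j-1}$ and $v_j$ are zero.

The second stage subtracts $v_j-v_{j-1}$ from $\mathsf b_{i,j}$ in total. It can
bring $\mathsf n_{i,j,o}$ to zero exactly if $o$ is permitted or was not applied
to counter $i$ in segment $j$. Hence it can bring all counters to zero if and
only if every counter of $\cA$ follows some plan. By Lemma~\ref{plans}, $\cV$
and $\cA$ accept the same language. Each state and counter of $\cV$ is named by
a constant number of polynomially bounded indices, so $\cV$ can be printed in
logarithmic space. If $\cA$ is an RBCA, then $\cV$ is a $\Z$-VASS.

\subsubsection{From machines to $\Z$-grammars.}
We finish with the usual conversion of a pushdown automaton into a grammar. For
states $p,q$ of $\cV$, the nonterminal $X_{p,q}$ stands for the runs from $p$ to
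$q$ that begin and end with empty stack. The productions are:
\begin{itemize}
\item $S\to X_{p,f}$ for the initial state $p$, and $X_{q,q}\to\varepsilon$ for
  all $q$, with effect $\bzero$;
\item $X_{p,q}\to wX_{p',q}$ with effect $\bv$, if a transition from $p$ to $p'$
  reads $w$ and adds $\bv$;
\item $X_{p,q}\to wX_{p',q'}w'X_{q'',q}$ with effect $\bzero$, if a transition
  from $p$ to $p'$ reads $w$ and pushes a symbol, and a transition from $q'$ to
  $q''$ reads $w'$ and pops that symbol.
\end{itemize}
Derivations correspond to runs with the same word and the same total effect.
Without stack operations, the grammar is right-linear. This proves
Theorem~\ref{conversion}.

\section{Reducing unboundedness predicates}\label{sec:reduction}

\subsubsection{Proof overview.}
We now prove Theorem~\ref{main}. By Theorem~\ref{conversion}, we may take as
input a $\Z$-grammar $G=(N,\Sigma,S,P)$. As in the grammar just constructed, we
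assume that $S$ occurs on no right-hand side. Let $m\ge1$ bound the lengths of
the right-hand sides. The reduction guesses the set $U$ of productions used in
some derivation and a subset $R$ of repeatable ones. It then forgets the effects
and outputs the terminal factors that $R$ can generate. We first define these
outputs and deduce the theorem from two lemmas, which correspond to (O1) and
(O2). Then we prove the lemmas.

\subsubsection{Trees and solutions.}
By a \emph{tree} we mean a possibly unfinished derivation tree. It arises from a
single node, labeled by any symbol in $N\cup\Sigma$, by expanding nonterminal
nodes with productions zero or more times. An unexpanded node labeled $A\in N$
is an \emph{$A$-hole}. Reading terminals and holes from left to right gives the
\emph{yield}, a word over $N\cup\Sigma$. The vector $\Psi(t)\in\N^P$ counts how
often each production is used in the tree $t$.

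Define linear maps $\varphi\colon\Z^P\to\Z^d$ and $\partial\colon\Z^P\to\Z^N$ on
a production $p=(A\to\alpha,\bv)$ by
\[
\varphi(p)=\bv,\qquad
\partial(p)=-\bm e_A+\sum_{B\in N}|\alpha|_B\cdot\bm e_B .
\]
Here, $\bm e_A$ is the unit vector of $A$ and $|\alpha|_B$ is the number of
occurrences of $B$ in $\alpha$. By induction on the number of expansions, a tree
$t$ with root $A\in N$ satisfies
\begin{equation}\label{holes}
\partial(\Psi(t))=-\bm e_A+\sum_{B\in N}(\text{number of $B$-holes in $t$})\cdot\bm e_B .
\end{equation}
A tree $t$ is \emph{complete} if it has root $S$, has no holes, and
$\varphi(\Psi(t))=\bzero$. Thus $L(G)$ is the set of yields of complete trees.
A \emph{solution} is a vector $\bx\in\N^P$ with
\[
\partial(\bx)=-\bm e_S\qquad\text{and}\qquad\varphi(\bx)=\bzero .
\]

The \emph{graph} of a family of trees has vertex set $N$ and an edge from $A$ to
$B$ whenever some member has root $A$ and a $B$-hole. The family is
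\emph{connected} if all its root labels are reachable from $S$ in this graph. We
view a production as a tree with one expansion, so this notion also applies to
sets of productions. If $\tau$ is a complete tree, then $\Psi(\tau)$ is a
solution by~\eqref{holes}. Its support $\supp(\Psi(\tau))$, the set of
productions with a non-zero entry, is connected: follow the paths from the root
of $\tau$.

\subsubsection{The reduction.}
A pair $(U,R)$ of subsets of $P$ is \emph{admissible} if $U$ is connected and
there are solutions $\bx_0\le\bx$ with
\[
U=\supp(\bx)\qquad\text{and}\qquad R=\supp(\bx-\bx_0).
\]
In particular, $R\subseteq U$. A \emph{$(U,R)$-tree} is a tree that uses only
productions in $R$ and whose root label occurs in some production in $U$, on
either side. It may be a single node, and it may have any number of holes. Let
\[
K_{U,R}=\{u\in\Sigma^*\mid u\text{ is a factor of the yield of a $(U,R)$-tree}\},
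\]
and let $K$ be the union of the $K_{U,R}$ over all admissible pairs.

For example, take $S\to A$ and $A\to aA$ with effect $0$, $A\to bA$ with effect
$1$, and $A\to\varepsilon$ with effect $-1$. Then $L(G)=a^*ba^*$. Two solutions
can differ only at $A\to aA$, and we obtain $K=a^*\cup\{b\}$.

\begin{lemma}\label{effective}
Admissibility of $(U,R)$ is in $\NP$. Moreover, one can compute in polynomial
time a PDA for $K_{U,R}$, and an NFA if $G$ is right-linear.
\end{lemma}
\begin{proof}
Connectedness is graph reachability. The conditions on $\bx_0$ and $\bx$ are
linear equations and inequalities, because prescribing the support of a vector
over $\N$ means requiring ``$\ge1$'' or ``$=0$'' of each entry. So (F2) applies.

The yields of $(U,R)$-trees are generated by a context-free grammar with
terminal alphabet $N\cup\Sigma$ and a nonterminal $\hat A$ for each $A\in N$.
Write $\hat\alpha$ for the word $\alpha$ with each $A\in N$ replaced by
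$\hat A$. The productions are $\hat A\to\hat\alpha$ for $(A\to\alpha,\bv)\in R$,
$\hat A\to A$ for $A\in N$, and $S'\to\hat X$ for a new start symbol $S'$ and
each symbol $X$ occurring in $U$. This grammar is right-linear if $G$ is.
Convert it into a PDA, or an NFA in the right-linear case, that reads at most
one symbol per transition.

To accept the factors in $\Sigma^*$, take three copies of this automaton. Start
in the first, accept in the third, and allow $\varepsilon$-moves from each state
to the same state in the next copy. In the first and third copy, replace all
input labels by $\varepsilon$. In the second, delete the transitions that read a
symbol of $N$.
\qed\end{proof}

The reduction has three steps:
\begin{enumerate}
\item Guess $U,R\subseteq P$ and a certificate of admissibility.
\item If the certificate is invalid, output an automaton for $\emptyset$.
\item Otherwise, output the automaton for $K_{U,R}$.
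\end{enumerate}
Its correctness rests on the next two lemmas.

\begin{lemma}\label{factors}
$K\subseteq F(L(G))$.
\end{lemma}

\begin{lemma}\label{product}
$L(G)\subseteq K^c$ for some $c\ge1$.
\end{lemma}

\begin{proof}[Theorem~\ref{main}]
The outputs form a finite non-empty family of languages with union $K$. If one
of them satisfies $\pP$, then so does $F(L(G))$ by Lemma~\ref{factors} and (U1),
and hence $L(G)$ by (U4). Conversely, suppose $\pP(L(G))$. Then $\pP(K^c)$ by
Lemma~\ref{product} and (U1), and so $\pP(K)$ by (U3). By (U2), one of the
outputs satisfies $\pP$. For an RBCA, the grammar $G$ is right-linear, so the
outputs are NFAs.
\qed\end{proof}

\subsubsection{Plugging trees together.}
To \emph{plug} a tree with root $A$ into an $A$-hole of another tree is to
replace that hole by the first tree. The following is the Euler theorem
mentioned in the introduction.

\begin{lemma}\label{euler}
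Let $t_1,\ldots,t_\ell$ be a connected family of trees, each using at least one
production, with $\partial(\Psi(t_1)+\cdots+\Psi(t_\ell))=-\bm e_S$. Then they
can all be plugged together into one tree with root $S$ and no holes.
\end{lemma}
\begin{proof}
There are no $S$-holes, since $S$ occurs on no right-hand side. So
by~\eqref{holes}, the equation says that exactly one tree has root $S$ and that
for each $A\ne S$, there are as many trees with root $A$ as there are $A$-holes.
Plugging preserves this. We use induction on the number of distinct root labels.
If $S$ is the only one, there is a single tree and it has no holes.

Otherwise, choose a root label $A\ne S$ at maximal distance from $S$ in the
graph. Call a tree \emph{inner} if its root is $A$, and \emph{outer} otherwise.
The last edge of a shortest path from $S$ to $A$ shows that some outer tree has
an $A$-hole. We plug the inner trees one by one into $A$-holes of outer trees,
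beginning with those inner trees that have an $A$-hole themselves. Each of these
steps again produces an outer tree with an $A$-hole, so we do not get stuck.
After them, all $A$-holes lie in outer trees, and there are exactly as many as
there are remaining inner trees. So we can plug those in as well.

Now $A$ is no longer a root label. By the choice of $A$, the shortest paths from
$S$ to the other root labels avoid $A$. Their edges are still present, because
we filled only $A$-holes. Hence the new family is connected, and the induction
hypothesis applies.
\qed\end{proof}

\subsubsection{Completing a tree.}
Every $(U,R)$-tree can be made part of a complete tree.

\begin{proof}[Lemma~\ref{factors}]
Let the solutions $\bx_0\le\bx$ witness that $(U,R)$ is admissible, and put
$\by=\bx-\bx_0$. Let $u\in\Sigma^*$ be a factor of the yield of a $(U,R)$-tree
$t$ with $n$ expansions. Since $\partial(\by)=\bzero$ and $\varphi(\by)=\bzero$,
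the vector $\bz=\bx+n\by$ is a solution. Since $t$ uses only productions in
$R=\supp(\by)$, we have $\Psi(t)\le n\by$. Therefore $\bz-\Psi(t)\ge\bx$, and
$\bz-\Psi(t)$ has support $U$.

Take $(\bz-\Psi(t))[p]$ copies of each production $p$, and add $t$ to this
family if $n\ge1$. The family is connected, because it contains all of $U$ and
each of its root labels is a left-hand side in $U$. Lemma~\ref{euler} assembles
it into a tree $\tau$ with $\Psi(\tau)=\bz$, which is thus complete. If $n\ge1$,
then $u$ is a factor of the yield of $\tau$, since plugging never separates
adjacent terminals. If $n=0$, then $u$ is empty or a letter occurring in $U$. It
is again a factor, since $\tau$ uses every production in $U$.
\qed\end{proof}

For later use, note that $\by\le\bx$. Writing $\|\bx\|$ for the sum of the
entries of $\bx$, the word of $L(G)$ found in this proof thus has length at most
\begin{equation}\label{length}
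m\cdot\|\bz\|\;\le\; m\cdot\|\bx\|\cdot(n+1).
\end{equation}

\subsubsection{Decomposition into a product.}
Conversely, every complete tree falls apart into boundedly many $(U,R)$-trees.

\begin{proof}[Lemma~\ref{product}]
By (F1), there is a $\beta\in\N$ with $\|\bx_0\|\le\beta$ for all minimal
solutions $\bx_0$. Let $c=\beta m+\beta+1$. Consider a complete tree $\tau$ with
yield $w$. Put $\bx=\Psi(\tau)$ and choose a minimal solution $\bx_0\le\bx$.
Then $U=\supp(\bx)$ and $R=\supp(\bx-\bx_0)$ form an admissible pair.

Outside of $R$, the vectors $\bx$ and $\bx_0$ agree. So at most $\beta$ nodes of
$\tau$ are expanded by productions not in $R$. Turn these nodes into holes by
detaching their children. This breaks $\tau$ into at most $\beta m+1$ trees,
which are $(U,R)$-trees and have at most $\beta$ holes altogether. Splitting
their yields at the holes gives at most $c$ words in $K_{U,R}$. Each of these
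words occupies consecutive positions of $w$, and every position belongs to
exactly one of them. Hence $w$ is their product in some order. Since
$\varepsilon\in K_{U,R}$, we get $w\in K^c$.
\qed\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Growth}

We keep the notation of Section~\ref{sec:reduction}. For Theorem~\ref{growth},
we only need to add that short factors come from small trees.

\begin{lemma}\label{small}
Every $u\in K_{U,R}$ is a factor of the yield of a $(U,R)$-tree with $O(|u|+1)$
expansions, where the constant depends only on $G$.
\end{lemma}
\begin{proof}
Among the $(U,R)$-trees whose yield has the factor $u$, choose $t$ with the
fewest expansions, and mark the leaves of one occurrence of $u$. For a node
$\nu$, let $M(\nu)$ be the set of marked leaves in its subtree. If $\nu'$ is a
proper descendant of $\nu$ with $M(\nu')=M(\nu)$, then their labels differ.
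Otherwise, replacing the subtree at $\nu$ by that at $\nu'$ would save an
expansion and delete only unmarked leaves.

It follows that a subtree without marked leaves has height at most $|N|$, and
hence bounded size. This settles the case $u=\varepsilon$. In general, the
non-empty sets $M(\nu)$ are pairwise nested or disjoint, so there are at most
$2|u|$ of them. The nodes sharing one such set lie on a path and have distinct
labels, at most one of which is a terminal. Thus at most $2|u|(|N|+1)$ nodes
have $M(\nu)\ne\emptyset$. The rest of $t$ consists of at most $m$ unmarked
subtrees for each of these nodes.
\qed\end{proof}

\begin{proof}[Theorem~\ref{growth}]
A subset of $w_1^*\cdots w_\ell^*$ has at most $(n+1)^\ell$ words of length at
most $n$. Now let $L$ be a PRBCA language that is not bounded, and write
$L=L(G)$ using Theorem~\ref{conversion}. Subsets, finite unions, and products of
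bounded languages are bounded. So by Lemma~\ref{product}, there is an admissible
pair for which $K'=K_{U,R}$ is not bounded. By Lemma~\ref{effective} and (F3),
there is a $\lambda>1$ with $g_{K'}(n)\ge\lambda^n$ for infinitely many $n$.

By Lemma~\ref{small} and~\eqref{length}, there is an integer $C\ge1$ such that
for $n\ge1$, each word in $K'$ of length at most $n$ is a factor of a word in
$L$ of length at most $Cn$. The latter word has at most $(Cn+1)^2$ factors.
Hence, for infinitely many $n$,
\[
g_L(Cn)\;\ge\;\frac{\lambda^n}{(Cn+1)^2}\;\ge\;\bigl(\lambda^{1/(2C)}\bigr)^{Cn},
\]
and $L$ has exponential growth.
\qed\end{proof}

\end{document}
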